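# Additive Guarantees for Survivable Network Design with Edge Duplication

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *survivable-network-design problem* (SNDP), we seek a cheapest network that contains $r(u,v)$ edge-disjoint paths between every pair of vertices $u,v$. When all requirements are equal, one can round the cut LP at no extra cost while losing only an additive constant in connectivity. Kumar and Swamy asked whether additive guarantees of this kind extend to more general requirements. For general SNDP, the known guarantee at LP cost is half of each requirement.

We show that the answer depends on whether an edge may be bought more than once. If it may, we give a deterministic polynomial-time algorithm, for *arbitrary* requirements, that returns a network of cost at most the LP optimum in which every pair loses only an *additive polylogarithmic* amount of connectivity. If it may not, a constant fraction of the connectivity can be lost at LP cost, even with three terminals.

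## 1 Introduction

An SNDP instance consists of an undirected graph $G=(V,E)$ on $n$ vertices, costs $c_e\ge0$, and integer requirements $r(u,v)\ge 0$. A solution is a subgraph in which the edge-connectivity $\lambda(u,v)$ is at least $r(u,v)$ for all $u,v$. In SNDP *with edge duplication*, we may buy any number of copies of $e$, paying $c_e$ for each. Let $f_r(X)$ be the largest requirement of a pair separated by $X$. The cut relaxation is

$$\mathrm{LP}(r)=\min\{c^Tx:\ x(\delta(X))\ge f_r(X)\ \ \forall X\subseteq V,\quad x\ge0\}.$$

Without duplication, we add the constraints $x\le 1$. Jain's algorithm [9] finds a feasible solution of cost at most twice the LP optimum. After halving the requirements, it gives connectivity $\lfloor r(u,v)/2\rfloor$ at LP cost.

Far more is known when $r\equiv k$. Hershkowitz, Klein and Zenklusen [7] obtained connectivity $k-10$ at LP cost. Nutov and Cohen [14] improved this to $k-4$. Kumar and Swamy [12] obtained $k-2$ for even $k$ and $k-3$ for odd $k$; see also Nutov [13]. Kumar and Swamy then asked whether similar additive guarantees hold for more general survivable-network-design problems [12, Section 1.2].

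Non-uniform requirements raise a new difficulty. A large flow may split into many thin strands, each running through vertices of small or zero requirement. An error of one unit on each strand is harmless to those vertices, but together these errors can destroy a constant fraction of the large flow.

### 1.1 Our contributions

Let $r_{\max}$ be the largest requirement. Our main result places no restriction on the requirements.

**Theorem 1.1.** *For SNDP with edge duplication, there is a deterministic polynomial-time algorithm that returns a multigraph of cost at most $\mathrm{LP}(r)$ in which $\lambda(u,v)\ge r(u,v)-\Lambda$ for all $u,v$, where*
$$\Lambda=O\big(\log^5 n+\log^3n\,\log r_{\max}\big).$$

Adding $\Lambda$ copies of a 2-approximate Steiner forest [5] restores feasibility.

**Corollary 1.2.** *One can find a feasible solution of cost at most $\mathrm{LP}(r)+2\Lambda F$, where $F$ is the minimum cost of a forest connecting all pairs with positive requirement.*

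Duplication is essential for a guarantee relative to the LP.

**Theorem 1.3.** *For every $k$, there is a feasible instance without duplication, with three terminals of pairwise requirement $k$, in which every subgraph of cost at most the LP optimum leaves two terminals at most $5k/6$-edge-connected.*

Our loss is polylogarithmic, whereas the loss for uniform requirements is constant. We do not know whether Theorem 1.1 holds with $\Lambda=O(1)$.

**Technical contributions and overview.** We split the instance permanently along tight cuts. This gives a tree of small instances, called bags, which share edge variables. We label the tree edges heavy or light, and conserve flow *exactly* along heavy paths. Across a light tree edge, we allow the two bags to disagree on a few variables. Such a disagreement can be repaired by a path inside the light set, and the LP dual pays for that path.

We try to round every variable to an *even* integer. Once few sources of irregularity remain, most tight constraints tie just two variables together. The variables then form few paths and possibly many odd cycles. On the odd cycles every value is already an odd integer. We break the paths at light tree edges, and a potential argument shows that $O(\log^2n)$ rounds suffice (Section 4). Section 5 reassembles the bags. Its main task is to prevent small errors from accumulating along a heavy path.

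**Other related work.** Goemans and Bertsimas [4] studied the cut relaxation with duplication. For requirements of the form $\min\{r_u,r_v\}$, Boyd and Cameron [1] obtained an approximation factor of about $3/2$ times the ratio of the largest to the smallest positive requirement. For $r\equiv k$, Karlin et al. [10] obtained the factor $1+O(1/\sqrt k)$, and [7] obtained the factor $1+O(1/k)$ conjectured by Pritchard [15].

We borrow several ideas. Replacing an instance by its restrictions to the two sides of a cut, and discarding the crossing constraints, is the decomposition technique of Kumar, Nan and Swamy [11]. They split along cuts of maximum deficiency, while we use cuts that are tight for a fractional solution. Heavy paths are due to Sleator and Tarjan [16]. Lemma 3.4 adapts an argument of Svensson, Tarnawski and Végh [17]. Chekuri, Vondrák and Zenklusen [2] also break long alternating paths at a small loss.

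## 2 Preliminaries and notation

Logarithms are to base 2. In a weighted graph, $d(X)$ is the weight of $\delta(X)$, and $w(X,Y)$ is the weight between disjoint sets $X$ and $Y$. We often use the inequality $\lambda(u,v)\ge\min\{\lambda(u,t),\lambda(t,v)\}$.

Given demands $\rho$ on pairs, a set $X$ is *tight* if $d(X)=f_\rho(X)>0$. A *witness* for $X$ is a pair separated by $X$ whose demand is $f_\rho(X)$. The *row* of $X$ is the incidence vector of $\delta(X)$, restricted to the edges of positive weight.

**Fact 2.1.** *The following can be computed in polynomial time.*

*(a) [6] An optimal extreme point of an LP whose constraints can be separated by minimum-cut computations.*

*(b) [9] Given weights with $d\ge f_\rho$ and a vertex $o$, a laminar family of tight sets avoiding $o$ whose rows span the rows of all tight sets.*

*(c) [8] An optimal solution with laminar support to the dual of $\mathrm{LP}(r)$.*

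We fix the constants
$$P=56,\qquad T=10^4,\qquad \beta=2PT,\qquad \gamma=4\beta .$$
Let $L=1+\log r_{\max}$. Let $R=O(\log^2n)$ be the bound on the number of rounds proved in Section 4.4, which depends only on $n$. Let $H=2+(R+1)\log n$.

**Theorem 2.2.** *Suppose that every positive requirement is a multiple of $\gamma$ and is at least $\gamma(R+1)$. Let $y$ be an optimal dual solution with laminar support, supported on sets with $f_r>0$, and let $Y=\sum_Sy_S$. In polynomial time we can find a multigraph of cost at most $\mathrm{LP}(r)+\Lambda_0Y$ with $\lambda(u,v)\ge r(u,v)-\Lambda_0$ for all $u,v$, where $\Lambda_0=O(H(R+L))$.*

*Proof of Theorem 1.1.* Set $r'(u,v)=\gamma\lfloor (r(u,v)-\Lambda_0)/\gamma\rfloor$ if this is at least $\gamma(R+1)$, and set $r'(u,v)=0$ otherwise. Apply Theorem 2.2 to $r'$. The dual solution $y$ is also dual feasible for $r$, and $f_r\ge f_{r'}+\Lambda_0$ on its support. Hence $\mathrm{LP}(r)\ge\mathrm{LP}(r')+\Lambda_0Y$, which bounds the cost. The total connectivity loss is at most $2\Lambda_0+\gamma(R+2)$. ∎

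Sections 3–5 prove Theorem 2.2.

## 3 Decomposing along tight cuts

Let $x$ be an optimal primal solution, and let $E_0$ be its support. By complementary slackness, every set in the support of $y$ is tight, and
$$c_e=\sum_{S:\,e\in\delta(S)}y_S\qquad\text{for all }e\in E_0. \tag{1}$$
All edges of $E_0$ leaving a tight set lie in the component of $E_0$ that contains its witness. We can therefore treat the components separately.

From now on, $V$ is one component with at least two vertices, and "connected" refers to $E_0$. Fix $s\in V$. Replace each dual set $S$ belonging to this component by $S\cap V$ or $V\setminus S$, whichever avoids $s$. The resulting sets are laminar. They are also connected, since each is a side of a minimum cut between two vertices of a connected graph.

Add a vertex $o^*\notin V$ and a zero-cost edge $so^*\in E_0$. Set both the value of this edge and $r(s,o^*)$ to $\gamma(R+1)$. Now $V$ is tight as well.

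**Definition 3.1.** A *decomposition* is a laminar family of connected sets that includes $V$ and all singletons. We view it as a tree.

- Each non-leaf node $S$ has a *load* $a(S)$ and a witness pair $\mathrm{in}(S)\in S$, $\mathrm{out}(S)\notin S$.
- The *bag* of $S$ is the graph obtained by contracting each child of $S$ to a vertex, and everything outside $S$ to a vertex $o$.
- Each node is *heavy* or *light*. The root and the leaves are light. Any other node, when it is created, is heavy exactly if it contains more than half of its parent's vertices.
- Let $K$ be the heavy child of $S$, with $K=\emptyset$ if there is none. The *parts* of $S$ are the components of $S\setminus K$.
- The node $S$ is *twisted* if $K\neq\emptyset$ and $\mathrm{in}(S)$ and $\mathrm{out}(K)$ lie in two different parts of $S$.

We will keep all nodes untwisted, using the following identity.

**Lemma 3.2.** *Let $S$ be twisted, with parts $C_1\ni\mathrm{in}(S)$ and $C_2\ni\mathrm{out}(K)$. Suppose that its bag satisfies $d\ge f_\rho$, and that $S$ and $K$ are tight with their witnesses. Then $C_1$ and $C_2$ are tight, $w(C_1,K)=w(C_2,o)$, and*
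$$\mathrm{row}(S)+\mathrm{row}(K)=\mathrm{row}(C_1)+\mathrm{row}(C_2).$$
*Moreover, $|C_1|+|C_2|<|K|$.*

*Proof.* Let $Z$ be the union of the other parts. The set $C_1$ separates the witness of $S$, and $C_2$ separates the witness of $K$. So $d(C_1)\ge d(S)$ and $d(C_2)\ge d(K)$, that is,
$$w(C_1,K)\ge w(C_2,o)+w(Z,o)+w(K,o),\qquad w(C_2,o)\ge w(C_1,K)+w(Z,K)+w(K,o).$$
Hence both are equalities, and $w(Z,o)=w(Z,K)=w(K,o)=0$. The row identity follows. The last claim holds because $K$ is heavy. ∎

**Lemma 3.3.** *We can modify $y$, preserving (1) and $Y$, so that its support, $V$ and the singletons form a decomposition with no twisted node. Every non-leaf node is tight, with load $a(S)=x(\delta(S))$.*

*Proof.* The root is never twisted. Indeed, $C_1$ would be adjacent to $K$ because $V$ is connected, whereas Lemma 3.2 gives $w(C_1,K)=w(C_2,o^*)=0$.

If another node $S$ is twisted, subtract $\min\{y_S,y_K\}$ from $y_S$ and $y_K$, add it to $y_{C_1}$ and $y_{C_2}$, and recompute the labels. By Lemma 3.2, this preserves (1), laminarity and tightness. It also decreases the total size of the sets in the support, so the process ends after $O(n^2)$ steps. ∎

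We will not need dual feasibility again. The sets in the support of $y$ remain nodes throughout the algorithm. Write $Y(U)=\sum_{S\subseteq U}y_S$.

**Lemma 3.4.** *If $U$ is a node, or a part of a node, then any two vertices of $U$ are joined by a path of cost at most $2Y(U)$.*

*Proof.* Take a path inside $U$. For each maximal dual set $S\subsetneq U$ in turn, replace the portion between the first and last visits to $S$ by a path inside $S$. Then recurse within these sets. The final path crosses each dual set contained in $U$ at most twice, and crosses no other dual set. Now apply (1). ∎

## 4 Rounding the bags

An edge $e\in E_0$ has a *copy* in every bag in which its endpoints lie in different vertices. These bags form a path in the tree. The *home copy* of $e$ lies in the bag of the smallest node containing both endpoints.

If $S$ has a heavy child $K$, we call $K$ the *base* of its bag. Otherwise the base is the child containing $\mathrm{in}(S)$. For a set $X$ of children that contains the base, define
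$$h(X)=\max\big\{a(S)\,[\mathrm{in}(S)\in X],\ \ a(K)\,[\mathrm{out}(K)\notin X]\big\}.$$
Here $[\cdot]$ is the indicator, and the second term is omitted if there is no heavy child. The function $h$ is supermodular on the sets containing the base.

**Theorem 4.1 (Rounding).** *In polynomial time we can refine the decomposition and give nonnegative integer values to all copies so that the following hold.*

*(a) No node is twisted, and each vertex lies in at most $H$ light nodes. Every load is a positive multiple of $\gamma$ and is at most the requirement of its witness.*

*(b) In the bag of $S$ we have $d(S)=a(S)$, $d(K)=a(K)$ for a heavy child $K$, and $d(X)\ge h(X)$ for every $X$ containing the base.*

*(c) Each bag satisfies $d\ge f_\rho-\beta$, for demands $\rho\ge r-\gamma R$. The witnesses of $S$ and of its heavy child have demands equal to their loads.*

*(d) For a non-leaf node $M\ne V$, compare the copies of $\delta(M)$ in the bag of $M$ with those in its parent's bag. They agree if $M$ is heavy. If $M$ is light, their $\ell_1$-distance is at most $2TR$.*

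*(e) The total cost of the home copies is at most $c^Tx$.*

**Variables.** Initially every copy of $e$ has value $x_e$, and copies in adjacent bags are *linked*. A maximal linked sequence of copies is a *piece*, and has a single value. A piece is a *variable* if its value is not an even integer and it has not been *retired*. Otherwise it is constant. A variable always stays between the two consecutive even integers that surround $x_e$.

To *sever* a variable at $M$ is to remove its link between the bag of $M$ and the parent's bag. We sever only at light nodes. Following a variable towards either endpoint of its edge, we reach a last bag. The vertex of that bag containing the endpoint is an *end* of the variable. Thus each variable has two ends, and each end is at a light child or at $o$.

For a light child $M$, let $k(M)$ be the number of variables incident with it in its parent's bag. We call $M$ *active* if $k(M)>0$, *large* if $k(M)>T$, and *small* if $k(M)\le T$.

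**Constraints.** A non-leaf child is *attached* until it is *released*. Leaves count as released. Each bag has its own demands $\rho$, initially equal to $r$. The witnesses of $S$ and of its attached children are *protected* in the bag of $S$, and their demands equal their loads.

Every bag has the constraints $d(S)=a(S)$, and $d(M)=a(M)$ for each attached child $M$. Its other constraints depend on whether it is open or closed. Initially all bags are open.

- An *open* bag has all constraints $d(X)\ge f_\rho(X)$.
- A *closed* bag has only the constraints $d(X)\ge h(X)$ for $X$ containing the base. It also stores a chain of sets on which equality is imposed. The chain starts as $K\subset S$, with $K=\emptyset$ if there is no heavy child. The differences between consecutive chain members are called *rings*.

To *solve* means to move to an extreme point that minimizes the cost of the home copies, and then to extend each stored chain to a maximal chain of sets with $d=h$. The variables that have not become even *survive*.

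> **Algorithm ROUND.** Repeat the following steps. Stop after the first round in which no bag is open after step A1.
>
> **A1.** In every open bag, release each small attached light child, after severing all variables linked across it. Then close every open bag that has no large light child and at most $P$ active light children.
>
> **A2.** In every open bag, subtract $\gamma$ from each positive unprotected demand.
>
> **A3.** Solve, and retire odd cycles as in Lemma 4.3.
>
> **A4.** Sever variables as in Lemma 4.4, and solve again.
>
> **A5.** Refine the open bags as in Lemma 4.5.

Fix a round. The light children of open bags that are active after step A1 are *marked*. Let $p$ be their number, let $N$ be the number of large ones, and let $m$ be the number of open bags. Every open bag has a large child or more than $P$ marked children, so
$$m\le N+p/P. \tag{2}$$

We maintain the following invariant. The *constant degree* of a child is the total value of the constant copies incident with it.

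> **Parity.** The constant degree is even for every light child of an open bag, and for every child in a ring that contains an end.

This holds initially, since all constants are even. It is preserved when variables become even, when bags are closed, when rings are subdivided, and when light children are merged. So only retirement needs attention.

### 4.1 Structure of extreme points

From now on, rows are restricted to the surviving variables. The *size* of a ring is the number of ends at its children. An end that lies in no ring is *loose*.

Subtracting the equations of two consecutive chain members gives the *ring equation*. A variable with exactly one end in the ring has coefficient $\pm1$ in it. Every other variable has coefficient $0$, because all light children of a closed bag are released. If the ring contains an end, then the right-hand side is even by the parity invariant.

Join two variables whenever they hold the two ends in a ring of size two. This partitions the variables into paths and cycles, which we call *strands*. The ring equations of a cycle have determinant $0$ or $\pm2$. We call the cycle *singular* in the first case and *odd* in the second. By Cramer's rule, *all values on an odd cycle are odd integers*.

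**Lemma 4.2.** *After either solve, let $\Delta$ be the sum, over the open bags, of the rank of their tight rows. Then $\Delta\le3p$, no ring has size one, and*
$$\#\{\text{loose ends}\}+\sum_{\text{rings of size}\ge2}(\text{size}-2)+2\,\#\{\text{singular cycles}\}\le2\Delta .$$

*Proof.* In an open bag with $\ell\ge1$ marked children, a row depends only on which marked children the set contains and on whether it contains the heavy child. By Fact 2.1(b), the rank is at most $2\ell+1\le 3\ell$.

In a closed bag, supermodularity shows that the sets with $d=h$ are closed under union and intersection. It also shows that their rows satisfy $\mathrm{row}(X)+\mathrm{row}(X')=\mathrm{row}(X\cap X')+\mathrm{row}(X\cup X')$. So a maximal chain spans all these rows. Equivalently, they are spanned by the ring equations and the row of the heavy child $K$. Nothing is severed at $K$, so this last row is also a tight row in the bag of $K$. By induction down each heavy path, the ring equations and the tight rows of open bags span all tight rows.

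A variable with both ends in one ring therefore appears in no tight row, and cannot survive. A ring of size one would force its variable to be even. The number of surviving variables is at most the rank, which is at most
$$\#\{\text{rings of size}\ge2\}-\#\{\text{singular cycles}\}+\Delta .$$
Counting two ends per variable gives the inequality. ∎

In particular, after step A3 there are at most $6p$ loose ends, at most $18p$ ends in rings of size at least three, and at most $3p$ singular cycles.

### 4.2 Retiring and severing

**Lemma 4.3.** *We can retire all but at most $p$ odd cycles while preserving the parity invariant.*

*Proof.* Associate with each odd cycle a vector in $\mathbb F_2^p$, recording the parity of the number of its variables incident with each marked child. Repeatedly retire a nonempty collection of cycles whose vectors sum to zero. At most $p$ cycles remain. The marked children keep even constant degree. A ring on a retired cycle is left with no ends, and the other rings are unaffected. ∎

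**Lemma 4.4.** *In step A4 we can sever at most $T$ variables at each large child so that the following holds. Among the children that are large at the start of the step, all but at most $224p/T$ have $k(M)$ at least halved by its end.*

*Proof.* Give weight $1/k(M)$ to each incidence between a variable and a large child $M$ in its parent's bag. The incidence is *internal* if the variable is linked across $M$. Otherwise it is a loose end, and lies at an extremity of a strand.

Scan each strand, and group consecutive internal incidences into blocks of weight in $[1/T,2/T)$. This leaves a remainder of weight less than $1/T$ per strand. We choose one incidence from each block, using each child at most $T$ times. Choosing within each block in proportion to weight does this fractionally, so bipartite flow integrality gives such a choice. Sever at the chosen incidences.

This divides the strands into *segments*. A segment meets at most two blocks and one remainder, and contains at most two non-internal incidences. Its weight is therefore at most $7/T$. The ring equations remain in force, so in the next solve a segment either survives entirely or becomes constant entirely.

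At most $4p$ segments are cycles. Each extremity of any other surviving segment is either one of at most $6p$ surviving loose ends, or one of at most $18p$ ends that were in rings of size at least three. So at most $16p$ segments survive.

If $k'(M)$ denotes the new count, then $\sum_M k'(M)/k(M)\le112p/T$. The claim follows. ∎

### 4.3 Refining the open bags

Let $\eta(\ell)=\max\{2\ell-3,0\}$. For a bag, let $\ell$ be the number of its light children that are marked or contain a marked child.

**Lemma 4.5.** *We can insert tight sets into the open bags as new attached nodes, keeping all nodes untwisted, so that for some $\sigma\ge0$:*

*(a) at most $\sigma$ new nodes are light, and each of these has at most half of its parent's vertices;*

*(b) the sum of $\eta(\ell)$ over the open bags decreases by at least $\sigma$;*

*(c) at the extreme point of step A4, $\Delta\le2\sigma+3N+7m$.*

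The new bags are open and inherit the demands and the current values. All new pairs of copies are linked. The load of a new node is its current cut value. Thus the current values remain feasible, and their cost is unchanged.

*Proof.* Consider an open bag of a node $S$ that has $N_S$ large marked children. We prove the statement for this bag, with $m=1$, and then sum.

*Choosing a family.* Take the laminar family of Fact 2.1(b), and add $S$ and its attached children. Replace each member by its connected component containing its witness's inner vertex. This preserves tightness, rows and laminarity. Tentatively insert all members that are not already nodes, and label them.

Suppose that a tentative node $S'$ with heavy child $K'$ is twisted. At least one of $S'$ and $K'$ is new, since $S$ was not twisted. Remove a new one from the family, add the sets $C_1,C_2$ of Lemma 3.2, and relabel the new sets. The family remains laminar and has the same span. The total size of its new sets decreases. So we reach a spanning family $\mathcal F$ with no twisted node.

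*Pruning.* Consider the new light sets from the top down. Delete such a set if it contains at most one marked child. Also delete it if it contains every marked child that lies in its parent but outside its parent's heavy child. The children of a deleted set move to its parent, and are all labelled light. Pruning creates no new pair of a node and its heavy child, so it creates no twisted node.

*Counting insertions.* Insert the retained sets in decreasing order of size. Suppose that a set contains $j$ of the $\ell$ children counted in its current bag.

- If the set is heavy, then $\ell$ is replaced by $j$ and $\ell-j$. The sum of the $\eta$-values does not increase, and it drops by at least one if $0<j<\ell$.
- If the set is light, then $2\le j\le\ell-1$, and $\ell$ is replaced by $j$ and $\ell-j+1$. The sum drops by one.

Let $\sigma$ count the insertions at which the sum drops. This gives (a) and (b).

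*Counting rows.* The *trace* of a set records which marked children it contains, and whether it contains the old heavy child $K$. The trace determines the row.

A heavy insertion with $j\in\{0,\ell\}$ has its parent's trace, the trace of $K$, or the empty trace. So $S$, $K$ and the retained sets have at most $\sigma+2$ nonempty traces.

A deleted set with at least two marked children has the same trace as the union of the light children of some resulting bag. At most $\sigma+1$ resulting bags have $\ell>0$, so there are at most $\sigma+1$ such traces.

Every remaining nonempty trace consists of one marked child $M$. At most $N_S$ of these children are large. If $M$ is small, the value of the corresponding cut has changed by less than $2T\le\gamma$ since step A1. Since the cut is now tight, its witness was not lowered in step A2, and so is protected. Members of $\mathcal F$ with different one-child traces are disjoint, and there are at most $N_S+2$ protected pairs. Hence at most $2(N_S+2)$ small children occur in this way.

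The rank is therefore at most $2\sigma+3N_S+7$. ∎

### 4.4 Proof of Theorem 4.1

Define
$$\psi(k)=\begin{cases}0&k=0,\\ 1+\log k&1\le k\le T,\\ 2+\log k&k>T,\end{cases}\qquad \omega=3+2\log n .$$
After step A1, consider the potential
$$\Phi=\sum_{\text{open bags}}\Big(\omega\,\eta(\ell)+\sum_{\text{light children }M}\psi(k(M))\Big).$$
Then $p\le\Phi\le3\omega p$. A new light node adds at most $\omega-1$ to $\Phi$, so by Lemma 4.5 refinement contributes a net decrease of at least $\sigma$.

Let $A$ be the number of small marked children that become inactive. Let $B$ be the number of large marked children that become small or have their count halved. Then $\Phi$ drops by at least $\sigma+A+B$ by the next round.

Lemma 4.4 gives $B\ge N-224p/T$. A small marked child is released, so if it stays active it holds a loose end. Lemmas 4.2 and 4.5, together with (2), give
$$A\ge(p-N)-(4\sigma+6N+14m)\ge\tfrac34p-21N-4\sigma .$$
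Hence $A+4\sigma+21B\ge p/4$. So $\Phi$ drops by at least $p/84\ge\Phi/(252\omega)$. Initially $\Phi=O(n\log n)$, so the number of rounds is at most some $R=O(\log^2n)$.

In the last round $p=0$. By Lemma 4.2 every surviving variable lies on an odd cycle, so all values are integers. Each step takes polynomial time, by Fact 2.1.

It remains to check (a)–(e). The initial decomposition and each later round contribute at most $\log n$ light nodes to a root-to-leaf path, apart from the root and the leaf. Each demand is lowered at most $R$ times, so positive demands stay positive multiples of $\gamma$. This gives (a). All bags end up closed, which gives (b).

When a bag is closed, it satisfies $d\ge f_\rho$, and at most $PT$ variables are incident with its light children. Each of these later changes by less than $2$. Since $d(K)$ is fixed, every cut of the bag changes by at most $\beta$. This gives (c).

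At most $T$ variables are severed at a light node in each round, which gives (d). No step increases the cost, which gives (e). ∎

## 5 Assembling the solution

Let $M$ be a light non-leaf node, and let $M=S_0\supset S_1\supset\dots\supset S_q$ be its heavy path. The light children of $S_i$ are the *units of level $i$*.

Let $\Gamma$ be the graph obtained by contracting each unit to a vertex, and everything outside $M$ to $o$. By Theorem 4.1(d), the bags along the path give consistent integer weights to $\Gamma$. When we buy an edge between two units, we mean a cheapest path in $G$ between specified vertices of these units.

**Theorem 5.1 (Repairing a heavy path).** *We can add edges between units, with $O(L)$ of them incident with each unit, so that:*

*(a) some unit $z$ satisfies $\lambda(z,o)=d(o)$;*

*(b) if $u,v$ lie in different vertices of $\Gamma$, then these vertices are $(r(u,v)-O(R+L))$-edge-connected.*

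*The added edges cost $O(L)\,Y(M)$, whichever vertices of the units they are attached to.*

We first deduce Theorem 2.2.

*Proof of Theorem 2.2.* For each light node $M$, we construct a multigraph $G_M$ on $M\cup\{o\}$ and a *centre* in $M$. A leaf is its own centre.

For a non-leaf node $M$, start with the repaired graph $\Gamma$. Expand each non-leaf unit $U$ into $G_U-o$, and attach the repair edges at the centres. An edge $e\in\delta(U)$ may have different values in $\Gamma$ and in the bag of $U$. If they differ by $j$, add $j$ *correction edges* between the endpoint of $e$ in $U$ and the centre of $U$. The centre of $M$ is the centre of $z$.

We claim inductively that:

1. the centre of $M$ is $d(o)$-edge-connected to $o$ in $G_M$;
2. every pair that is not contracted in $G_M$ loses at most $O(R+L)$ times the nesting depth of light nodes within $M$.

Let $W\subset U$ avoid the centre of $U$. By claim 1 for $U$, the weight $w(W,U\setminus W)$ in $G_U$ is at least the weight from $W$ to $o$. The correction edges preserve this inequality for the new boundary weights. So *moving all of $U$ to its centre's side never increases a cut of $G_M$*. Connectivities between centres, and between centres and $o$, are therefore at least those in $\Gamma$. This proves claim 1.

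Next, let $u,v\in U$, and let $U'$ be the vertex of $\Gamma$ containing $\mathrm{out}(U)$. Take a cut $X$ separating $u$ and $v$, and choose the side that avoids the centre of $U'$. If $U'=o$, choose the side that avoids $o$. By submodularity,
$$d(X)\ge d(X\cap U)+d(X\cup U)-d(U).$$
The first term is at least $\lambda_{G_U}(u,v)-2TR$. The second is at least $a(U)-O(R+L)$, by Theorem 5.1(b). Finally, $d(U)\le a(U)+2TR+O(L)$. Thus
$$\lambda_{G_M}(u,v)\ge\lambda_{G_U}(u,v)-O(R+L). \tag{3}$$

Now let $u\in U$ and $v\notin U$. In $G_U$, claim 1 shows that $u$ is at least as well connected to the centre as it is to $o$. Apply (3) to $u$ and this centre, and do the same for $v$ if it lies in a non-leaf unit. Theorem 5.1(b) connects the two centres. Taking the minimum of these three connectivities completes the proof of claim 2.

Return $G_V$ without the pendant vertex $o^*$, replacing each added edge by its path. The connectivity loss is $O(H(R+L))$. The original edges have their home values, and so cost at most $c^Tx$. By Lemma 3.4 and Theorem 5.1, the added edges cost at most
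$$\sum_{M\text{ light}}O(R+L)\,Y(M)\le O(H(R+L))\,Y .$$
∎

### 5.1 Choosing the repair edges

Write $a_i=a(S_i)$. Call $i$ a *junction* if $\mathrm{in}(S_i)$ lies in a unit $t_i$ of level $i$, and let $C_i$ be the part containing $t_i$. The index $q$ is a junction, and $S_q$ is its own only part. For any $i$, let $z_i=t_j$, where $j$ is the first junction with $j\ge i$.

For a junction $i<q$, define the following weights in the bag of $S_i$:
$$u_i=w(C_i,S_{i+1}),\qquad \pi_i=w(S_i\setminus C_i,\,o).$$

**Lemma 5.2.** *Let $i<q$, and consider the bag of $S_i$.*

*(a) A part $Z$ that does not contain $\mathrm{in}(S_i)$ satisfies $w(Z,S_{i+1})\ge w(Z,o)$.*

*(b) If $i$ is a junction, then $u_i\ge(a_{i+1}-\beta)/2$ and $\pi_i\le(a_{i+1}+\beta)/2$.*

*Proof.* Part (a) is the constraint $d(S_i\setminus Z)\ge a_i$.

For (b), let $Z$ be the union of the parts other than $C_i$. Since $S_i$ is not twisted, $\mathrm{out}(S_{i+1})\notin Z$. So $d(S_{i+1}\cup Z)\ge a_{i+1}$, which says that $w(Z,o)\ge w(Z,S_{i+1})$. By (a) equality holds, and hence $u_i+\pi_i=a_{i+1}$. The inequality $d(C_i)\ge a_i-\beta$ gives $\pi_i\le u_i+\beta$. ∎

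Fix a junction $i<q$. We say that $i$ *reaches* $C_i$. It also reaches every part that is joined by an edge of $E_0$ to a reached part of smaller level. Let $\tau(i)$ be the first junction $j>i$ for which $C_j$ is reached. The junctions strictly between $i$ and $\tau(i)$ are *skipped* by $i$.

To see that $\tau(i)$ exists, let $\phi_j$ be the weight of the edges that leave $S_j$ and end in a reached part. Then $\phi_{i+1}=u_i>0$. By Lemma 5.2(a), $\phi_{j+1}\ge\phi_j$ whenever no reached part of level $j$ contains $\mathrm{in}(S_j)$. So if no earlier junction is reached, then $\phi_q>0$ and $C_q$ is reached. The same argument gives
$$\pi_j\ge u_i\ge(a_{i+1}-\beta)/2\qquad\text{whenever $i$ skips $j$}. \tag{4}$$

For each junction $i<q$, we add $3\beta$ edges between $t_i$ and $t_{\tau(i)}$.

**Lemma 5.3.** *Each level lies in $O(L)$ of the intervals $[i,\tau(i)]$. The added edges cost $O(L)\,Y(M)$.*

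*Proof.* Fix a level $j$. Let $i_1<i_2<\dots$ be the junctions with $i_l<j\le\tau(i_l)$, and put $b_l=a_{i_l+1}$. Each of these junctions skips all the later ones.

Apply the argument for (4) to the union of the parts reached by $i_l$ and by $i_{l+1}$. Since $i_l$ does not reach $C_{i_{l+1}}$, we obtain $\pi_{i_{l+2}}\ge u_{i_l}+u_{i_{l+1}}$. Lemma 5.2(b) then gives $b_{l+2}\ge b_l+b_{l+1}-3\beta$. Loads are multiples of $4\beta$, so in fact $b_{l+2}\ge b_l+b_{l+1}$. Hence there are $O(L)$ such junctions.

An edge from $t_i$ to $t_{\tau(i)}$ can be routed through parts of strictly increasing levels. This route crosses each of $S_{i+1},\dots,S_{\tau(i)}$ once. By (1) and Lemma 3.4, the rest of its cost is at most $4Y(C)$ for each visited part $C$. Summing over the junctions proves the cost bound. ∎

### 5.2 Errors do not accumulate

Let $\Gamma_i$ consist of the units in $S_i$ and one vertex $o$ for everything outside $S_i$. It has the original edges, together with the edges added for the junctions $j\ge i$.

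**Lemma 5.4.** *The following hold in $\Gamma_i$.*

*(a) Every set $X\subseteq S_i$ containing $z_i$ has $d(X)\ge a_i-2\beta$.*

*(b) Let $i<q$ be a junction, and let $b$ be a multiple of $\gamma$ with $(b-\beta)/2\le\pi_i$. Every $X\subseteq S_i$ separating $t_i$ from $z_{i+1}$ has $w(X,S_i\setminus X)\ge(b-\beta)/2$.*

Statement (a) is equivalent to
$$w(W,S_i\setminus W)\ge w(W,o)-2\beta\qquad\text{for all }W\subseteq S_i\text{ with }z_i\notin W. \tag{5}$$
In particular, moving all of $S_i$ to the side of $z_i$ increases any cut by at most $2\beta$.

*Proof.* We use downward induction on $i$. The case $i=q$ is Theorem 4.1(b). Let $i<q$, and write $K=S_{i+1}$ and $a=a_{i+1}$.

If $i$ is a junction, we first observe the following.

> (∗) A set that separates $t_{\tau(i)}$ from $z_{i+1}$ cuts weight at least $(a-\beta)/2$ inside $K$.

Indeed, such a set separates $t_j$ from $z_{j+1}$ for some junction $j$ skipped by $i$. By (4), we may apply statement (b) to $j$ with $b=a$.

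*Proof of (a).* Suppose first that $z_{i+1}\in X$. Moving $K$ into $X$ gives a cut of the bag that contains the base and $\mathrm{in}(S_i)$. Its value is at least $a_i$, so $d(X)\ge a_i-2\beta$.

Otherwise $i$ is a junction and $t_i\in X$. If $t_{\tau(i)}\notin X$, move $K$ out of $X$. The resulting cut of the bag has value at least $a_i-\beta$, and the move costs at most $2\beta$. The $3\beta$ edges added for $i$ make up for both losses.

If $t_{\tau(i)}\in X$, let $\mu$ be the weight of the original edges of $\delta(X)$ with no endpoint in $K$. The two bag cuts $X\setminus K$ and $X\cup K$ have total value $2\mu+a$. This total is at least $2a_i-\beta$. By (∗),
$$d(X)\ge\mu+(a-\beta)/2\ge a_i-\beta .$$

*Proof of (b).* We may assume that $t_i\in X$ and $z_{i+1}\notin X$. Lemma 5.2(b) gives $b\le a+2\beta$. Both $a$ and $b$ are multiples of $\gamma$, so $b\le a$. If $t_{\tau(i)}\in X$, we are therefore done by (∗).

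Otherwise, let $X'=X\cap C_i$. In the bag we have $d(X')\ge a_i-\beta$ and $w(X',o)\le a_i-\pi_i$. Hence
$$w(X',C_i\setminus X')+w(X',K)\ge\pi_i-\beta .$$
All these edges are cut by $X$, except those that enter $X\cap K$. Apply (5) in $\Gamma_{i+1}$ to $X\cap K$. It shows that the edges cut inside $K$ make up for these exceptions, with a loss of at most $2\beta$. Together with the $3\beta$ edges added for $i$, we obtain $w(X,S_i\setminus X)\ge\pi_i$. ∎

*Proof of Theorem 5.1.* The construction also applies to the complementary sets
$$\overline{S_q}\supset\dots\supset\overline{S_0}=\{o\}.$$
In the bag of $S_i$, this exchanges the heavy child with the outside vertex, and $\mathrm{in}(S_i)$ with $\mathrm{out}(S_{i+1})$. The constraints in Theorem 4.1(b) and (c) are invariant under this exchange, by complementing cuts. So is the property of being untwisted. The last set $\{o\}$ plays the role of a single unit and a single part.

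We thus obtain a second collection of repair edges, and vertices $\bar z_i$ with $\bar z_0=o$. Moving all of $\overline{S_i}$ to the side of $\bar z_i$ increases a cut by at most $2\beta$. By Lemma 5.3, only $O(L)$ of the new edges end at $o$. We keep these edges for the moment, but do not buy them.

In the bag of $S_i$, represent the heavy child by $z_{i+1}$, the outside vertex by $\bar z_i$, and each unit by itself. By the two moving operations, the connectivity between representatives in the repaired graph is at least their connectivity in the bag minus $4\beta$.

Fix $u,v$ in different vertices of $\Gamma$, and let $\theta=r(u,v)-\gamma R-\beta$. In every bag that distinguishes $u$ from $v$, their vertices are $\theta$-edge-connected. If they lie in units of the same level, this already gives connectivity $\theta-4\beta$.

Otherwise, let $u$ have level $i$ and $v$ have level $j>i$, where $o$ has level $-1$. For $i<l\le j$, the vertex $u$ is outside $S_l$ and $v$ is inside. So $a_l\ge\theta$. In the bag of $S_l$, the child containing $\mathrm{in}(S_l)$ is therefore $(\theta-\beta)$-edge-connected to the outside vertex. It is then also $(\theta-\beta)$-edge-connected to the child containing $v$, if that child is different. It follows that consecutive distinct members of
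$$u,\ z_{i+1},\ z_{i+2},\ \dots,\ z_j,\ v$$
are $(\theta-5\beta)$-edge-connected, and hence so are $u$ and $v$. Discarding the $O(L)$ repair edges at $o$ proves (b).

For (a), take $z=z_0$. Lemma 5.4 gives $\lambda(z,o)\ge d(o)-2\beta$. While $\lambda(z,o)<d(o)$, find the largest minimum $z$–$o$ cut containing $z$. It omits some unit, since the set of all units has value $d(o)$. An edge from $z$ to that unit crosses every minimum cut. So at most $2\beta$ further edges suffice, and each costs at most $2Y(M)$ by Lemma 3.4. The degree and cost bounds now follow from Lemma 5.3. ∎

## 6 A lower bound without edge duplication

The construction repeats the half-integral triangle familiar from multiflow and terminal-backup problems; see, e.g., [3].

*Proof of Theorem 1.3.* Take terminals $t_1,t_2,t_3$ and $k$ disjoint triangles, whose edges have cost $1$. In each triangle, join the $i$th vertex to $t_i$ by a single edge of cost $0$.

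Give value $1$ to the zero-cost edges and value $1/2$ to the triangle edges. Each triangle then carries one unit of flow between any given pair of terminals. So the LP optimum is at most $3k/2$. The whole graph is a feasible integral solution.

Now consider a subgraph of cost at most $3k/2$. Call a triangle vertex *used* if it meets a chosen triangle edge. A triangle with $j$ chosen edges has at most $j+1$ used vertices. So there are at most $5k/2$ used vertices in total, and some terminal is adjacent in $G$ to at most $5k/6$ of them. Deleting its edges to these vertices separates it from the other two terminals. ∎
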